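# A short proof of Rademacher's theorem on configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner and Schied proved that functions on the configuration space over a Riemannian manifold which are Lipschitz for the $L^2$-transportation distance are differentiable almost everywhere. We give a proof of about one page. It uses countably many actions of Euclidean spaces on configurations, Fubini's theorem, and the classical Rademacher theorem. It needs only quasi-invariance of the measure, together with a first moment for convergence in $L^2$. In particular, no integration by parts formula is required. In a separate section we give a short proof of their converse theorem and of their identification of the intrinsic metric.

## 1. Introduction

### Setting

Let $(X,g)$ be a smooth, connected, complete Riemannian manifold of dimension $k\ge1$, with distance $d$. Let $\Gamma$ be the space of locally finite sums of Dirac masses on $X$, with the vague topology. A configuration is *simple* if all its atoms have mass one. Put
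$$\rho(\gamma,\omega)=\inf\Big\{\Big(\sum_i d(x_i,y_i)^2\Big)^{1/2}:\ \gamma=\sum_i\delta_{x_i},\ \omega=\sum_i\delta_{y_i}\Big\}\in[0,\infty].$$
A function $u:\Gamma\to\mathbb R$ is *$L$-Lipschitz* if $|u(\gamma)-u(\omega)|\le L\rho(\gamma,\omega)$ whenever $\rho(\gamma,\omega)<\infty$.

We write $\varphi\gamma$ for the image of $\gamma$ under a map $\varphi:X\to X$. By the definition of $\rho$,
$$\rho(\varphi\gamma,\varphi'\gamma)^2\le\int d(\varphi x,\varphi'x)^2\,\gamma(dx).\tag{1}$$

The tangent space $T_\gamma\Gamma$ is $L^2(X\to TX,\gamma)$, with inner product $\langle V,W\rangle_\gamma=\int g(V,W)\,d\gamma$. Let $V_0(X)$ be the space of smooth, compactly supported vector fields. The flow of $V\in V_0(X)$ is denoted by $\psi_t=\psi^V_t$.

Let $\mu$ be a Borel probability measure on $\Gamma$. In Theorem 1 and its proof, "measurable" may be read either as Borel or as measurable for the $\mu$-completion. A *measurable section* is a jointly measurable map $(\gamma,x)\mapsto W(\gamma,x)\in T_xX$. We use two conditions.

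- **(Q)** For all $V\in V_0(X)$ and $t\in\mathbb R$, the measure $\mu\circ(\psi^V_t)^{-1}$ is equivalent to $\mu$.
- **(M)** $\int\gamma(K)\,\mu(d\gamma)<\infty$ for every compact $K\subset X$.

**Theorem 1.** *Assume (Q), and let $u$ be measurable and $L$-Lipschitz. There are a measurable set $\Gamma_0$ with $\mu(\Gamma_0)=1$ and a measurable section $\nabla u$ with the following properties.*

*(i) $\|\nabla u(\gamma)\|_\gamma\le L$ for all $\gamma\in\Gamma_0$.*

*(ii) For all $\gamma\in\Gamma_0$ and all $V\in V_0(X)$,*
$$\frac{u(\psi_t\gamma)-u(\gamma)}{t}\longrightarrow\langle\nabla u(\gamma),V\rangle_\gamma\qquad(t\to0).$$

*(iii) If (M) holds, the convergence in (ii) also takes place in $L^2(\mu\circ\psi_s^{-1})$ for every $s\in\mathbb R$.*

### Previous results

Röckner and Schied [RS, Theorem 1.3] proved (i)–(iii) for $u\in L^2(\mu)$ under their Assumption 1.1. That assumption consists of (Q), a second moment in place of (M), an integration by parts formula, and the following three conditions.

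- **(S)** Almost every configuration is simple.
- **(N)** For every $n\ge 1$, $\mu(\gamma(X)=n)>0$ if $X$ is compact, and $\mu(\gamma(X)\ge n)>0$ otherwise.
- **(P)** For each $V\in V_0(X)$, the jointly measurable density $\Phi_s=d(\mu\circ\psi_s^{-1})/d\mu$ satisfies $\operatorname{ess\,inf}_{r\le s\le t}\Phi_s>0$ almost surely, for all $r<t$.

Their proof treats one vector field at a time. It computes the $\rho$-energy of flow lines to obtain directional derivatives (Lemmas 5.1 and 5.2 of [RS]). It then integrates by parts to show that these are almost surely linear on a countable family of fields (Lemma 6.1 and Section 7). Finally, it passes to all fields by a stability estimate for flows, proved with Nash's embedding theorem and Gronwall's lemma (Lemma 5.5). Dello Schiavo [D] adapted this strategy to Wasserstein spaces.

Later Rademacher theorems on configuration spaces assert that Lipschitz functions belong to a Dirichlet space and have bounded square field. They rest on absolute continuity hypotheses. Dello Schiavo and Suzuki [DS] treat singular base spaces, using labelling maps and convergence of finite-dimensional forms. Suzuki [S1, S2] works over Euclidean space with finite-volume conditional measures and their Dirichlet forms. Recently S. Osada [O] derived the absolute continuity of these conditional measures over $\mathbb R^k$ from the existence of a logarithmic derivative. For the pointwise theorem under the hypotheses of [RS], I know of no earlier proof other than the original one.

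### What is new

Theorem 1 contains [RS, Theorem 1.3]. It removes the integration by parts formula, (S), (N), (P) and the integrability of $u$, and it lowers the second moment to a first.

The proof rests on one observation. *Translating the particles in finitely many disjoint charts defines a group action of a Euclidean space on $\Gamma$, and by (Q) this action preserves null sets.* One application of Fubini's theorem then gives joint differentiability in the positions of any finitely many atoms. Linearity in $V$, and a single exceptional set for all $V$, follow from the chain rule. None of the lemmas listed above is needed, and neither are conditional measures, labelling maps or Dirichlet forms.

Reduction to finite dimensions by Fubini's theorem is the classical method in linear spaces; see [P, BM]. The study of configuration measures through their quasi-invariance under diffeomorphisms goes back to [VGG]. The only differentiation theorem we quote for Theorem 1 is the textbook one: *a locally Lipschitz function on $\mathbb R^m$ is differentiable Lebesgue-almost everywhere* [EG, §3.1].

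Section 2 is the complete proof of Theorem 1. Section 3 is a supplement on the second theorem of [RS].

## 2. Proof of Theorem 1

Fix a countable base $\mathcal U$ of the topology of $X$ consisting of relatively compact sets $U$, each with a diffeomorphism $\kappa_U$ from $U$ **onto** $\mathbb R^k$. Small coordinate balls will do. A *frame* is a finite tuple $\alpha=(U_1,\dots,U_n)$ of pairwise disjoint members of $\mathcal U$. There are countably many frames.

Given a frame and $h=(h_1,\dots,h_n)\in\mathbb R^{kn}$, define
$$T_hx=\begin{cases}\kappa_{U_i}^{-1}\big(\kappa_{U_i}(x)+h_i\big),&x\in U_i,\\ x,&x\notin U_1\cup\dots\cup U_n.\end{cases}$$
These maps act on $\Gamma$ by Borel bijections, and $T_{h+h'}=T_hT_{h'}$. Put
$$f^\alpha_\gamma(h)=u(T_h\gamma).$$
Only finitely many atoms of $\gamma$ move, and each moves smoothly with $h$. So by (1), $f^\alpha_\gamma$ is locally Lipschitz on $\mathbb R^{kn}$ for every $\gamma$.

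**Step 1. If $N\subset\Gamma$ is null, so is $T_h^{-1}N$.**

Choose $\chi_j\in C_c^\infty(\mathbb R^k)$ equal to $1$ on the ball of radius $j$ about $0$. Let $W_j\in V_0(X)$ be the field that equals $\chi_jh_i$ in the chart $U_i$, for each $i$, and vanishes elsewhere. A configuration $\gamma$ has finitely many atoms in $\bigcup_i U_i$, so $T_h\gamma=\psi_1^{W_j}\gamma$ for all large $j$. Hence
$$T_h^{-1}N\subset\bigcup_j\big(\psi_1^{W_j}\big)^{-1}N,$$
and the right side is null by (Q).

**Step 2. The set $N_\alpha=\{\gamma: f^\alpha_\gamma\text{ is not differentiable at }0\}$ is measurable and null.**

The function $f^\alpha_\gamma(h)$ is measurable in $\gamma$ (for the completed $\sigma$-field, by Step 1) and continuous in $h$. It is therefore jointly measurable. For a continuous function, differentiability at a point and the value of the derivative can be read off from increments with rational coordinates. Thus
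$$B=\{(\gamma,h): f^\alpha_\gamma\text{ is not differentiable at }h\}$$
is measurable, as are $N_\alpha$ and the map $\gamma\mapsto Df^\alpha_\gamma(0)$ on its complement.

Since $f^\alpha_{T_h\gamma}=f^\alpha_\gamma(h+\cdot)$, we have $(\gamma,h)\in B$ if and only if $T_h\gamma\in N_\alpha$. The theorems of Fubini and Rademacher give
$$\int_{\mathbb R^{kn}}\mu(T_h^{-1}N_\alpha)\,dh=\int_\Gamma\operatorname{Leb}\{h:(\gamma,h)\in B\}\,\mu(d\gamma)=0.$$
So $T_h^{-1}N_\alpha$ is null for some $h$. By Step 1, applied to $T_{-h}$, the set $N_\alpha$ is null.

Put $\Gamma_0=\Gamma\setminus\bigcup_\alpha N_\alpha$.

**Step 3. The gradient.**

Let $\gamma\in\Gamma_0$, and let $x_1,\dots,x_n$ be distinct atoms of $\gamma$, with masses $m_1,\dots,m_n$. Define
$$F(y_1,\dots,y_n)=u\Big(\gamma+\sum_i m_i(\delta_{y_i}-\delta_{x_i})\Big).$$
Choose a frame $\alpha$ with $U_i\cap\operatorname{supp}\gamma=\{x_i\}$. On $U_1\times\dots\times U_n$ we have
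$$F(y)=f^\alpha_\gamma\Big(\big(\kappa_{U_i}(y_i)-\kappa_{U_i}(x_i)\big)_{i\le n}\Big),$$
so $F$ is differentiable at $(x_1,\dots,x_n)$.

Define $\nabla u(\gamma,x_i)$ to be $1/m_i$ times the gradient of $F$ in the variable $y_i$ at this point. It depends only on $\gamma$ and $x_i$, because a partial gradient moves only one atom. Set $\nabla u(\gamma,x)=0$ if $\gamma\notin\Gamma_0$ or $x\notin\operatorname{supp}\gamma$. For smooth curves $c_i$ with $c_i(0)=x_i$, the chain rule gives
$$\frac d{dt}\Big|_{t=0}F\big(c_1(t),\dots,c_n(t)\big)=\sum_i m_i\,g\big(\nabla u(\gamma,x_i),\dot c_i(0)\big).\tag{2}$$

The section $\nabla u$ is measurable. Indeed, it vanishes off the countably many measurable sets $\{(\gamma,x)\in\Gamma_0\times U:\gamma(\{x\})=\gamma(U)>0\}$, $U\in\mathcal U$. On such a set it equals
$$\gamma(U)^{-1}\sum_{p=1}^k\partial_pf^{(U)}_\gamma(0)\,\operatorname{grad}\kappa_U^p(x).$$

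**Step 4. The three assertions.**

(i) In (2), take $\dot c_i(0)=\nabla u(\gamma,x_i)$. The right side is $S=\sum_im_i|\nabla u(\gamma,x_i)|^2$. By (1), the left side is at most $L\sqrt S$. So $S\le L^2$ for every finite set of atoms, which proves (i).

(ii) Apply (2) to the atoms of $\gamma$ in $K=\operatorname{supp}V$, with $c_i(t)=\psi_tx_i$. If there are no such atoms, both sides of (ii) vanish.

(iii) By (1), the difference quotients are bounded in absolute value by $L\|V\|_\infty\gamma(K)^{1/2}$. This function is invariant under $\psi_s$, so by (M) it lies in $L^2(\mu\circ\psi_s^{-1})$. By (Q), $\Gamma_0$ has full measure for $\mu\circ\psi_s^{-1}$. Dominated convergence finishes the proof. ∎

**Remark (all tangent directions).** On the same set $\Gamma_0$, the function $u$ is differentiable in every direction $V\in T_\gamma\Gamma$, that is, (ii) holds with $\psi_t$ replaced by $e^V_t(x)=\exp_x(tV(x))$. If $V'$ is the restriction of $V$ to finitely many atoms, the claim for $V'$ is (2). It passes to $V$ by (i) and the bound $\rho(e^V_t\gamma,e^{V'}_t\gamma)\le|t|\,\|V-V'\|_\gamma$, which follows from (1).

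## 3. Supplement: the Dirichlet space, the converse, and the intrinsic metric

Assume (Q) and (M). As in [RS], let $\mathbb F$ consist of the bounded measurable functions $u$ that have a measurable section $\nabla u$ with $\int\|\nabla u\|^2d\mu<\infty$ for which the $L^2$ convergence in Theorem 1(iii) holds for all $V$ and $s$. A function $u$ belongs to the Dirichlet space $\mathcal F$, with gradient $\nabla u$, if there are $u_n\in\mathbb F$ with
$$\int\big(|u_n-u|^2+\|\nabla u_n-\nabla u\|^2\big)\,d\mu\to0.$$
We use only this approximation property of $\mathcal F$.

By Theorem 1, bounded measurable Lipschitz functions lie in $\mathbb F$. If $u\in L^2(\mu)$ is Lipschitz, then $u_n=n\arctan(u/n)$ lies in $\mathbb F$ and has gradient $(1+u^2/n^2)^{-1}\nabla u$. Hence $u\in\mathcal F$ by dominated convergence. This is [RS, Proposition 1.4(ii)].

The next theorem is [RS, Theorem 1.5], again without integration by parts.

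**Theorem 2.** *Assume (Q), (M), (S) and (P).*

*(i) If $u\in\mathcal F$ satisfies $\|\nabla u\|\le C$ almost everywhere and has a $\rho$-continuous version, then it has a $\mu$-measurable $C$-Lipschitz version.*

*(ii) If (N) also holds, then for all $\gamma,\omega\in\Gamma$,*
$$\rho(\gamma,\omega)=\sup\{u(\gamma)-u(\omega):u\in\mathcal F\text{ vaguely continuous},\ \|\nabla u\|\le1\text{ a.e.}\}.$$
*The same formula holds with $\mathbb F$ in place of $\mathcal F$.*

As in [RS], we begin by integrating along flows. We then allow particles to collide at finitely many times, which removes the need to analyse optimal matchings or to treat dimension one separately.

**Lemma 3.** *For $u\in\mathcal F$ and $V\in V_0(X)$, let $G$ be a Borel version of $\langle\nabla u,V\rangle$. Then almost everywhere*
$$u\circ\psi_1-u=\int_0^1G\circ\psi_s\,ds.$$

*Proof.* By (P), the function $w=\min(1,\operatorname{ess\,inf}_{0\le s\le1}\Phi_{-s})$ is positive almost everywhere. For almost every $s\in[0,1]$ we have $w\le\Phi_{-s}$ almost everywhere, and therefore
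$$\int(f\circ\psi_s)\,w\,d\mu\le\int f\,d\mu\qquad\text{for all measurable }f\ge0.\tag{3}$$
By (M) and the Cauchy–Schwarz inequality, $G\in L^1(\mu)$.

First let $u\in\mathbb F$, and let $A$ be a measurable set. By the definition of $\mathbb F$, the function $s\mapsto\int_A(u\circ\psi_s)w\,d\mu$ is differentiable everywhere, with derivative $\int_A(G\circ\psi_s)w\,d\mu$. This derivative is integrable on $[0,1]$ by (3). An everywhere differentiable function with integrable derivative obeys the fundamental theorem of calculus [R, Theorem 7.21]. As $A$ is arbitrary, Fubini's theorem gives the identity.

For $u\in\mathcal F$, take approximants $u_n\in\mathbb F$. The left sides converge almost everywhere along a subsequence, by (Q). The right sides converge in $L^1(w\mu)$, by (3). ∎

Call $[\gamma]=\{\omega:\rho(\gamma,\omega)<\infty\}$ the *fibre* of $\gamma$.

**Lemma 4.** *Let $u\in\mathcal F$ be $\rho$-continuous, with $\|\nabla u\|\le C$ almost everywhere. There is a set $\Omega$ of full measure such that $u$ is $C$-Lipschitz on $[\gamma]$ for every $\gamma\in\Omega$.*

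*Proof.* Let $H$ be the group of finite compositions of maps $\psi_1^V$. Let $\Omega$ be the set of simple $\gamma$ such that
$$|u(\psi^V_1\xi)-u(\xi)|\le C\int_0^1\|V\|_{\psi^V_s\xi}\,ds\qquad\text{for all }\xi\in H\gamma,\ V\in V_0(X).\tag{4}$$
This set is $H$-invariant.

*(a) $\Omega$ has full measure.* Fix fields $V,V_1,\dots,V_p$. By Lemma 3, (Q) and Fubini's theorem, the inequality in (4) holds at $\xi=\psi_1^{V_1}\cdots\psi_1^{V_p}\gamma$ for almost every $\gamma$. Fields supported in a fixed compact set move only finitely many atoms of $\gamma$. Hence both sides depend continuously on such fields in the $C^1$ topology, which is separable. Exhausting $X$ by compact sets, we see that countably many tuples of fields suffice to test (4). Together with (S), this proves (a).

Below we use the standard fact that the velocity field along finitely many disjoint, embedded, compact geodesic arcs extends to a field in $V_0(X)$ supported in any given neighbourhood of the arcs.

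*(b) If $\gamma,\gamma'$ are simple and $\gamma'$ arises from $\gamma$ by moving finitely many atoms, then $\gamma'\in H\gamma$.* By induction it suffices to replace one atom $x$ by a point $y\notin\operatorname{supp}\gamma$. Let $z_0=x,z_1,\dots,z_p$ be the atoms on a minimizing geodesic from $x$ to $y$, in order, and put $z_{p+1}=y$. For $j=p,p-1,\dots,0$, slide $z_j$ to $z_{j+1}$ along the geodesic, by a flow that fixes all other atoms. The result is $\gamma-\delta_x+\delta_y$.

*(c) The Lipschitz bound.* Let $\gamma=\sum_i\delta_{x_i}\in\Omega$ and $\omega=\sum_i\delta_{y_i}$, with $\ell^2=\sum_id(x_i,y_i)^2<\infty$. Fix $n$, choose minimizing geodesics $c_i:[0,1]\to X$ from $x_i$ to $y_i$, and put
$$\gamma_t=\sum_{i\le n}\delta_{c_i(t)}+\sum_{i>n}\delta_{x_i}.$$
Two geodesics with different starting points, constant ones included, coincide at only finitely many times in $[0,1]$. Otherwise they would have the same position and velocity at an accumulation time. Also, only finitely many resting atoms lie on $c_1,\dots,c_n$. So for all but finitely many $t\in(0,1)$, the configuration $\gamma_t$ is simple, and it lies in $H\gamma$ by (b).

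Near such a time $t$, the moving atoms trace disjoint embedded arcs that avoid the resting atoms. Hence some $V\in V_0(X)$ satisfies $\psi^V_s\gamma_t=\gamma_{t+s}$ and $\|V\|_{\gamma_{t+s}}\le\ell$ for small $|s|$. Applying (4) to the field $sV$ gives
$$|u(\gamma_{t+s})-u(\gamma_t)|\le C\ell|s|\qquad\text{for small }|s|.$$
The function $t\mapsto u(\gamma_t)$ is continuous and has this property at all but finitely many points. Therefore $|u(\gamma_1)-u(\gamma)|\le C\ell$.

As $n\to\infty$, we have $\rho(\gamma_1,\omega)\to0$. Taking the infimum over enumerations gives $|u(\omega)-u(\gamma)|\le C\rho(\gamma,\omega)$. The same bound holds with any element of $H\gamma\subset\Omega$ in place of $\gamma$. Finally, $H\gamma$ is $\rho$-dense in $[\gamma]$, since for each $n$ it contains $\gamma_t$ for $t<1$ close to $1$. The lemma follows by $\rho$-continuity. ∎

**Proof of Theorem 2(i).** Keep the $\rho$-continuous version on the fibres that meet $\Omega$, and set it equal to $0$ on all other fibres. This changes it only on a null set, and the result is $C$-Lipschitz. ∎

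**Proof of Theorem 2(ii).** Fix $o\in X$, and let $B_r$ be the open ball of radius $r$ about $o$.

*The supremum over $\mathcal F$ is at most $\rho$.* Let $u$ be as in the supremum. Since $\rho$-convergence implies vague convergence, Lemma 4 applies with $C=1$. If $X$ is compact, the fibres are the sets $\{\gamma(X)=n\}$. By (N), each of these with $n\ge1$ meets $\Omega$, so $u$ is $1$-Lipschitz.

Suppose $X$ is not compact. Let $\gamma=\sum_i\delta_{x_i}$ and $\omega=\sum_i\delta_{y_i}$, with $\ell^2=\sum_i d(x_i,y_i)^2<\infty$. Let $I$ be the finite set of indices for which $x_i$ or $y_i$ lies in $B_r$. By (N), some element of $\Omega$ has at least $|I|$ atoms. Moving finitely many of its atoms, we find in its fibre two configurations
$$\gamma^r=\xi+\sum_{i\in I}\delta_{x_i},\qquad\omega^r=\xi+\sum_{i\in I}\delta_{y_i},\qquad\text{with }\xi(B_r)=0.$$
Lemma 4 gives $|u(\gamma^r)-u(\omega^r)|\le\ell$. These configurations agree with $\gamma$ and $\omega$ on $B_r$, so they converge vaguely to them as $r\to\infty$. Hence $|u(\gamma)-u(\omega)|\le\ell$.

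*The supremum over $\mathbb F$ is at least $\rho$.* We use a transport distance with a reservoir, an idea from Figalli and Gigli [FG]. Suzuki [S3, §3] uses such partial matchings to approximate $\rho$ over Euclidean space.

Adjoin to $X$ a point $\partial$ at infinite distance from all other points. Put $b_r(x)=(r-d(o,x))^+$, so that $b_r(\partial)=0$, and
$$d_r(x,y)=\min\{d(x,y),\,b_r(x)+b_r(y)\}.$$
This is a pseudometric because $b_r$ is $1$-Lipschitz. Define $\rho_r$ like $\rho$, but with cost $d_r$ and after adding countably infinitely many copies of $\partial$ to each configuration. Then $\rho_r$ is a finite pseudometric, it is nondecreasing in $r$, and $\rho_r\le\rho$. It has two further properties.

First, *if $\gamma_j\to\gamma$ vaguely, then $\rho_r(\gamma_j,\gamma)\to0$.* Choose $R>r$ such that $\gamma$ has no atom on the boundary of $B_R$. For large $j$ we have $\gamma_j(B_R)=\gamma(B_R)$, and the atoms of $\gamma_j$ in $B_R$, suitably labelled, converge to those of $\gamma$. All remaining points have $b_r=0$ and can be matched at no cost.

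Second, *$\sup_r\rho_r=\rho$.* Suppose $\sup_r\rho_r(\gamma,\omega)<\lambda<\infty$. Label the atoms of $\gamma$ and $\omega$, with multiplicity. For each $r\in\mathbb N$ choose a matching with $\sum d_r^2<\lambda^2$. A fixed atom $z$ of either configuration has $b_r(z)>\lambda$ for large $r$. Its partner $z'$ then satisfies $d(z,z')=d_r(z,z')<\lambda$, so $z'$ is one of finitely many atoms in $X$. Along a diagonal subsequence, the partner of every atom is eventually constant. The limit is a matching of $\gamma$ with $\omega$, and it satisfies $\sum d^2\le\lambda^2$ by Fatou's lemma. Thus $\rho(\gamma,\omega)\le\lambda$.

Now $u_r=\min\{\rho_r(\cdot,\omega),r\}$ is bounded, vaguely continuous and $1$-Lipschitz. By Theorem 1, it lies in $\mathbb F$ and satisfies $\|\nabla u_r\|\le1$. Finally, $u_r(\gamma)-u_r(\omega)\to\rho(\gamma,\omega)$ as $r\to\infty$. Since $\mathbb F\subset\mathcal F$, both formulas follow. ∎
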